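\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hhconj}{Harbourne--Huneke Conjecture}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\fw{\mathfrak{w}}
\def\fz{\mathfrak{z}}

\begin{document}

\title{Containment results for arbitrary points in $\PP^n$ and the Harbourne--Huneke conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of any finite set of points, or of fat points, in $\PP^n$, $n\geq 3$, in characteristic zero. We show that $I^{(nm)}\subset M^{(n-1)m}I^m$ whenever the initial degree of $I$ is at least $(nm)^{n+3}$. With no hypothesis on $I$ we get this containment with an exponent of $M$ greater than $(2-\frac2n)m$. The more general containment $I^{(m(k+n-1))}\subset M^{(n-1)m}(I^{(k)})^m$ also holds for all sets of points of large initial degree, but we show that it is false in general for every $n\geq 8$.
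\end{abstract}

\maketitle

\section{Introduction}

Let $P_1,\dots,P_s$ be distinct points of $\PP^n$ and let $I=\bigcap_i I(P_i)^{k_i}$, $k_i\geq 1$, be an ideal of fat points. Its symbolic powers are $I^{(m)}=\bigcap_i I(P_i)^{mk_i}$. We write $\alpha(I)$ for the least degree of a non-zero form in $I$, and $M$ for the irrelevant ideal. We work over $\CC$. Containments are not affected by extensions of the ground field, so our positive results hold over every field of characteristic zero.

Ein, Lazarsfeld and Smith \cite{ELS} and Hochster and Huneke \cite{HoHu} proved that
\begin{equation}\label{els}
I^{(m(k+n-1))}\subset (I^{(k)})^m \qquad\text{for all } k,m\geq 1.
\end{equation}
The case $k=1$ implies the Waldschmidt--Skoda bound $\alpha(I^{(m)})\geq m\alpha(I)/n$. Looking for a similar explanation of the stronger bound predicted by Chudnovsky, Harbourne and Huneke proposed the following \cite[Conjecture 2.1]{HaHu}.

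\begin{hhconj}
Every ideal $I$ of fat points in $\PP^n$ satisfies, for all $m\geq1$,
\begin{equation}\label{hh}
I^{(nm)}\subset M^{(n-1)m}I^m.
\end{equation}
\end{hhconj}

The ideal of one point shows that the exponent of $M$ cannot be larger. The containment \eqref{hh} was proved for general points in $\PP^2$ in \cite{HaHu} and in $\PP^3$ in \cite{Du}. Dumnicki and Tutaj-Gasi\'nska \cite{DT} proved it, for a given $m$, for $s\geq 2^n$ general points in $\PP^n$. Bisui and Nguy\~{\^e}n \cite{BN} treated any number of general points for $m\gg0$. In 2026 H\`a and Sivakumar \cite{HS} proved the conjectures of Chudnovsky and Demailly, and Malara \cite{Mal} deduced \eqref{hh} for any number of general points and all $m$ at once.

These proofs compare $\alpha(I^{(nm)})$ with the degrees of the generators of $I$. For special points the latter can be arbitrarily large in comparison, and much less is known. Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} showed that $I^{(nm)}\subset M^mI^m$ for every radical $I$, which settles \eqref{hh} for points in the plane. From now on we assume $n\geq 3$.

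Our main result needs no genericity assumption.

\begin{theorem}\label{main}
Let $I$ be an arbitrary ideal of fat points in $\PP^n$ and let $m\geq 1$.
\begin{enumerate}
\item The containment $I^{(nm)}\subset M^{(n-1)m}I^m$ holds in all degrees $d\geq m(nm)^{n+3}$. If $\alpha(I)\geq (nm)^{n+3}$, then it holds in every degree.
\item With no condition on $\alpha(I)$,
$$I^{(nm)}\subset M^{2m-\lfloor (2m-1)/n\rfloor}I^m.$$
\end{enumerate}
\end{theorem}

Thus \eqref{hh} holds for every finite set which lies on no hypersurface of degree less than $(nm)^{n+3}$. The exponent in (2) exceeds the exponent $m$ of \cite{BHM} for all $n\geq3$ and $m\geq 1$.

Harbourne and Huneke also asked whether radical ideals of points satisfy
\begin{equation}\label{hhk}
I^{(m(k+n-1))}\subset M^{(n-1)m}(I^{(k)})^m
\end{equation}
for all $k$ and $m$, see \cite[Question 4.2.3]{HaHu} and \cite[Question 3.1]{BGHN}. The question is raised again in \cite{BHM}, where the version with $M^m$ is proved. The answer is positive for large initial degree and negative in general.

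\begin{theorem}\label{second}
\begin{enumerate}
\item The containment \eqref{hhk} holds for every radical ideal $I$ of points in $\PP^n$ with $\alpha(I^{(k)})\geq (m(k+n-1))^{n+3}$.
\item For every $n\geq 8$ there are a radical ideal $I$ of points in $\PP^n$ and an integer $k$ such that
$$I^{(m(k+n-1))}\not\subset M^{7m}(I^{(k)})^m\qquad\text{for all } m\gg 0.$$
In particular \eqref{hhk} fails for all $m\gg0$.
\end{enumerate}
\end{theorem}

We do not settle the Harbourne--Huneke Conjecture in full. The bound in Theorem \ref{main}(1) grows with $m$, and our counterexample needs a large $k$.

\section{A regularity criterion}

In this section we reduce containments to the regularity of certain ideal sheaves. For an effective $\QQ$-divisor $D$ on a smooth variety, a non-zero ideal sheaf $\fb$ and $\lambda\geq0$, let $\cJ(D)$ and $\cJ(D;\fb^\lambda)$ be the associated multiplier ideals. We write $\cJ(f^c)$ for $\cJ(c\divv f)$. The following facts can be found in \cite[Chapter 9]{Laz}.

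\begin{itemize}
\item[(J1)] The ideal $\cJ(cD)$ decreases as $c$ grows. We have $\cJ(D;\fb^\lambda)\subset\cJ(D)$, with equality off the zeros of $\fb$. If $\lfloor D\rfloor=0$, then the zero set of $\cJ(D)$ has codimension at least two.
\item[(J2)] If $V$ is irreducible of codimension $h$ and $\mult_VD+\lambda\ord_V\fb\geq k+h-1$, then $\cJ(D;\fb^\lambda)$ vanishes to order at least $k$ along $V$.
\item[(J3)] (Nadel vanishing.) On $\PP^n$, if $\fb$ is generated by forms of degree $b$, then $H^i(\cJ(D;\fb^\lambda)(t))=0$ for $i\geq 1$ and $t+n+1>\deg D+\lambda b$.
\item[(J4)] (Subadditivity \cite{DEL}.) For a non-zero polynomial $F$ we have $(F)=\cJ(F)\subset\cJ(F^{1/m})^m$.
\end{itemize}

Let $\fm_P$ be the ideal sheaf of a point $P\in\PP^n$. Since $(n-1)k\geq k+n-1$ for $n\geq3$ and $k\geq 2$, (J2) gives
\begin{equation}\label{fat}
\cJ(cD)\subset\fm_P^k\qquad\text{if } k\geq2,\quad \mult_PD\geq nk,\quad c\geq \tfrac{n-1}{n}.
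\end{equation}

A sheaf $\cK$ is $r$-regular if $H^i(\cK(r-i))=0$ for all $i\geq1$. The next lemma is the way in which subadditivity is used in \cite{BHM}, following \cite{ELS}. The use of vanishing theorems in this subject goes back to Esnault and Viehweg \cite{EV}.

\begin{lemma}\label{reduction}
Let $I$ be an ideal of fat points, with ideal sheaf $\cI$. Let $F\neq 0$ be a form of degree $d$ and let $D=\frac1m\divv F$. If there is an $r$-regular ideal sheaf $\cK$ with $\cJ(D)\subset\cK\subset\cI$, where $mr\leq d$, then $F\in M^{d-mr}I^m$.
\end{lemma}

\begin{proof}
The multiplier ideal $\cJ(F^{1/m})$ on $\CC^{n+1}$ is homogeneous. Its sheaf on $\PP^n$ is $\cJ(D)$, because multiplier ideals commute with smooth pull-back. Hence it is contained in $K=\bigoplus_tH^0(\cK(t))\subset I$, and $F\in K^m$ by (J4). By Mumford's theorem $K$ is generated in degrees at most $r$. So $K^m$ is generated in degrees at most $mr$, and the claim follows.
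\end{proof}

We will take $\cK=\cJ(cD)\cap\cI$ with $c<1$. Lowering $c$ improves the regularity of $\cJ(cD)$, but this ideal may then miss some of the points. The following lemma tells us when they can be put back at no cost.

\begin{lemma}\label{criterion}
Let $\cI$ be the ideal sheaf of a finite subscheme of $\PP^n$, and let $\cJ_2\subset\cJ_1\subset\cJ$ be ideal sheaves such that
\begin{enumerate}
\item $\cJ$ is $r$-regular and $H^1(\cJ_2(r-1))=0$,
\item $\cJ_1/\cJ_2$ has finite support,
\item $\cJ_2\subset\cI$ and $\cJ_1+\cI=\cJ+\cI$.
\end{enumerate}
Then $\cJ\cap\cI$ is $r$-regular.
\end{lemma}

\begin{proof}
The sheaf $\mathcal Q=\cJ/(\cJ\cap\cI)$ has finite support, so the twists of $\cJ\cap\cI$ and of $\cJ$ have the same $H^i$ for $i\geq 2$. By (3), $\mathcal Q$ is a quotient of $\cJ_1/\cJ_2$. By (1) and (2), both maps
$$H^0(\cJ_1(r-1))\longrightarrow H^0((\cJ_1/\cJ_2)(r-1))\longrightarrow H^0(\mathcal Q(r-1))$$
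are onto. Hence $H^0(\cJ(r-1))$ maps onto $H^0(\mathcal Q(r-1))$, and $H^1((\cJ\cap\cI)(r-1))$ embeds in $H^1(\cJ(r-1))=0$.
\end{proof}

\section{A gap lemma}

We now show that $c$ can be lowered by a definite amount without changing the low order jets of $\cJ(cD)$. For $k=1$ the existence of such a gap also follows from the ascending chain condition for log canonical thresholds \cite{dFEM}. Our argument gives an explicit value. It uses three more results.

\begin{itemize}
\item[(J5)] $\cJ((\fa+\fb)^c)=\sum_{\lambda+\mu=c}\cJ(\fa^\lambda\fb^\mu)$, see \cite{Tak} or \cite{JM}.
\item[(J6)] If $g$ is a general linear combination of generators of an ideal $\fa$ of polynomials, then $\cJ(g^c)=\cJ(\fa^c)$ for all $c<1$, see \cite[Section 9.2]{Laz}.
\item[(J7)] If $g$ has an isolated singularity at $0$ and $\xi\in(0,1)$ is a jumping number of $g$ at $0$, then $\xi$ lies in the spectrum of $g$. In particular $\exp(2\pi i\xi)$ is an eigenvalue of the Milnor monodromy. This is due to Varchenko, see \cite{Bud} and \cite[Remark 2.2]{ELSV}.
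\end{itemize}

\begin{lemma}\label{gap}
Let $m\geq2$, $k\geq1$, $q=m(k+n-1)$ and $c_0=1-q^{-(n+2)}$. Let $\fm$ be the ideal of $0\in\CC^n$ and let $0\neq f\in\fm^q$. Then
$$\cJ(f^{c/m})+\fm^k=\cJ(f^{c_0/m})+\fm^k\qquad\text{for all } c\in[c_0,1).$$
\end{lemma}

\begin{proof}
Let $f_q$ be the homogeneous part of $f$ of degree $q$, possibly zero, and put
$$\fa=(f)+\fm^{q+1}=(f_q)+\fm^{q+1}.$$
First we show that $\fa$ has no jumping number in $[c_0/m,1/m)$. Take $g=tf_q+h$, with $t\in\CC$ general and $h$ a general form of degree $q+1$. The Milnor number of $h$ at $0$ equals $q^n$, so by semicontinuity that of $g$ is at most $q^n$.

Let $\xi<1/m$ be a jumping number of $\fa$, with denominator $N$ in lowest terms. By (J6) and (J7) the monodromy of $g$ has a primitive $N$-th root of unity as an eigenvalue. The monodromy is an integer matrix of size at most $q^n$, so Euler's function satisfies $\varphi(N)\leq q^n$. If $N$ has $\omega$ distinct prime factors, then $N/\varphi(N)\leq\prod_{j=1}^{\omega}\frac{j+1}{j}=\omega+1\leq 1+\log_2N$. Since $q\geq n+2$, the inequality $N\geq q^{n+2}$ would give
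$$\varphi(N)\geq\frac{N}{1+\log_2N}\geq\frac{q^{n+2}}{1+(n+2)\log_2q}>q^n.$$
Thus $N<q^{n+2}$, and $m\xi\leq 1-1/N<c_0$.

Now fix $c\in[c_0,1)$ and choose $c'<1$ with $c'-(1-c')q\geq c$. By the first part and (J5),
$$\cJ(f^{c_0/m})\subset\cJ(\fa^{c_0/m})=\cJ(\fa^{c'/m})=\sum_{\lambda+\mu=c'/m}\cJ(f^\lambda\fm^{(q+1)\mu}).$$
If $\mu\geq(1-c')q/m$, then $\lambda q+\mu(q+1)\geq q/m=k+n-1$, and the summand lies in $\fm^k$ by (J2). Otherwise $m\lambda>c'-(1-c')q\geq c$, and the summand lies in $\cJ(f^{c/m})$. This proves one inclusion. The other follows from (J1).
\end{proof}

\section{A containment in large degrees}

The first parts of Theorems \ref{main} and \ref{second} are cases of one statement.

\begin{theorem}\label{large}
Let $k,m\geq1$ and $q=m(k+n-1)$. Let $J=\bigcap_iI(P_i)^{k_i}$ and let $F\neq0$ be a form of degree $d\geq mq^{n+3}$. Assume that for each $i$ one of the following holds:
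\begin{itemize}
\item[(a)] $k_i=k$ and $\mult_{P_i}F\geq q$,
\item[(b)] $k_i\geq 2$ and $\mult_{P_i}F\geq nmk_i$.
\end{itemize}
Then $F\in M^{(n-1)m}J^m$.
\end{theorem}

\begin{proof}
In both cases $\mult_{P_i}F\geq m(k_i+n-1)$. If $m=1$, the partial derivatives of $F$ of order $n-1$ lie in $J$, and Euler's formula gives the claim. So let $m\geq2$. Let $\cI$ be the sheaf of $J$, and put
$$D=\tfrac1m\divv F,\qquad\delta=d/m,\qquad r=\lfloor\delta\rfloor-n+1,\qquad c_0=1-q^{-(n+2)}.$$
By (J2) we have $\cJ(D)\subset\cI$. Since $c_0\delta\leq\delta-q<r+1$, the sheaf $\cJ=\cJ(c_0D)$ is $r$-regular by (J3).

Next we perturb $D$, as is usual when isolating log canonical centres. Let $\fb$ be the ideal sheaf of the reduced set $\{P_1,\dots,P_s\}$, generated by forms of some degree $b$. Choose a rational $c\in[c_0,1)$ so close to $1$ that, with $\lambda=(1-c)q/m$,
$$c\delta+\lambda b<\lfloor\delta\rfloor+1=r+n.$$
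Put $\cJ_1=\cJ(cD)$ and $\cJ_2=\cJ(cD;\fb^\lambda)$. Then $H^1(\cJ_2(r-1))=0$ by (J3), and $\cJ_1/\cJ_2$ has finite support by (J1).

Condition (3) of Lemma \ref{criterion} has to be checked only at the points $P_i$. At a point of type (b) we have $\cJ\subset\fm_{P_i}^{k_i}$ by \eqref{fat}, and there is nothing to prove. At a point of type (a) we have $\mult_{P_i}(cD)+\lambda\geq k+n-1$, so $\cJ_2\subset\fm_{P_i}^k$. Moreover $\cJ_1+\fm_{P_i}^k=\cJ+\fm_{P_i}^k$ by Lemma \ref{gap}.

Hence $\cJ\cap\cI$ is $r$-regular. It contains $\cJ(D)$, and $d-mr\geq(n-1)m$, so Lemma \ref{reduction} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{second}(1)]
For the former apply Theorem \ref{large} with $k=1$ and $J=I$. For the latter take $J=I^{(k)}$. In both cases \eqref{els} shows that a non-zero form in the symbolic power under consideration has degree at least $m\alpha(J)$.
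\end{proof}

\section{A containment in all degrees}

In small degrees the gap of Lemma \ref{gap} is too narrow to be useful. We lower $c$ further, and restore the lost multiplicity with derivatives of $F$. Differentiating a very singular divisor is a familiar device in the study of Seshadri constants, see \cite{EKL}. The factorization in Step 1 and the argument of Step 2 follow \cite{BHM}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $j=2m-\lfloor(2m-1)/n\rfloor$. This is the least integer greater than $2m-2m/n$. Let $F\in I^{(nm)}$ be a non-zero form.

\emph{Step 1.} Write $F=G^mF_1$, where every irreducible factor of $F_1$ has multiplicity less than $m$.

Suppose that $G\in I$, and put $b=\lfloor\deg F_1/m\rfloor$. If $b\geq2$, then $F\in M^{2m}I^m$. If $b\leq1$, then $\mult_{P_i}G\geq nk_i-b\geq k_i+2-b$ for all $i$. Euler's formula gives $G\in M^{2-b}I$, and again $F\in M^{2m}I^m$.

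Suppose that $G\notin I$. Then $I_1=I:G$ is an ideal of fat points, with multiplicities $\max(k_i-\mult_{P_i}G,0)$. We have $F_1\in I_1^{(nm)}$ and $G^mI_1^m\subset I^m$, so it suffices to treat $F_1$ and $I_1$.

Hence we may assume that $D=\frac1m\divv F$ satisfies $\lfloor D\rfloor=0$. Let $\cI$ be the sheaf of $I$, so that $\cJ(D)\subset\cI$. Let $d=\deg F$ and write $\delta=d/m=\ell+\theta$, with $\ell$ an integer and $0\leq\theta<1$. Note that $\ell\geq n$.

\emph{Step 2.} For $0<c\leq1$ and an integer $r\geq0$ we have
\begin{equation}\label{reg}
c\delta<r+2\quad\Longrightarrow\quad\cJ(cD)\text{ is $r$-regular}.
\end{equation}
Indeed, (J3) gives the required vanishing of $H^i$ for $i\leq n-1$. The zero set of $\cJ(cD)$ has dimension at most $n-2$, so $H^n(\cJ(cD)(r-n))=H^n(\cO(r-n))=0$.

Taking $c=1$ and $r=\ell-1$, we get $F\in M^{m(1+\theta)}I^m$ from Lemma \ref{reduction}. If $\theta>1-2/n$, then the integer $m(1+\theta)$ is at least $j$, and we are done.

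\emph{Step 3.} Assume that $n\theta\leq n-2$, and put $r=\ell-2$. For $c>\frac{n-1}{n}$ let
$$\Phi(c)=c\delta+n(1-c)\,\frac{c\delta-n+1}{cn-n+1}.$$
We have $\ell/\delta>\frac{n-1}{n}$ and
$$\Phi(\ell/\delta)=\ell+n\theta\,\frac{\ell-n+1}{\ell-(n-1)\theta}<\ell+n-2=r+n.$$
So we can fix a rational $c$ with $\frac{n-1}{n}<c<\ell/\delta$ and $\Phi(c)<r+n$. By \eqref{reg}, $\cJ=\cJ(cD)$ is $r$-regular. Let $Z'$ be the set of those $P_i$ at which $\cJ$ is trivial. By \eqref{fat}, the points of $Z'$ have $k_i=1$, and $\cJ\subset\cI$ away from $Z'$.

Put $a=\lceil m(n-1)/c\rceil-1$, so that $a<m(n-1)/c<nm\leq d$. Let $\fb$ be the ideal sheaf generated by the partial derivatives of $F$ of order $a$. These have degree $d-a$ and vanish to order at least $nm-a$ at each $P_i$. At every zero of $\fb$ the form $F$ has multiplicity at least $a+1$, so $cD$ has multiplicity at least $n-1$ there. By (J2), $\cJ$ vanishes on every curve contained in the zero set of $\fb$. Hence the points of $Z'$ are isolated zeros of $\fb$.

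Let $\lambda=n(1-c)/(nm-a)$ and $\cJ_2=\cJ(cD;\fb^\lambda)$. Since $cn+\lambda(nm-a)=n$, the ideal $\cJ_2$ vanishes on $Z'$, and so $\cJ_2\subset\cI$. By (J1) the points of $Z'$ are isolated zeros of $\cJ_2$. Let $\cJ_1$ be the ideal sheaf which is trivial at the points of $Z'$ and equals $\cJ_2$ elsewhere. Then $\cJ_2\subset\cJ_1\subset\cJ$ satisfy conditions (2) and (3) of Lemma \ref{criterion}.

The function $x\mapsto(d-x)/(nm-x)$ is non-decreasing for $x<nm$. Comparing its values at $a$ and at $m(n-1)/c$, we get
$$c\delta+\lambda(d-a)\leq\Phi(c)<r+n.$$
Thus $H^1(\cJ_2(r-1))=0$ by (J3), and $\cJ\cap\cI$ is $r$-regular by Lemma \ref{criterion}. Since $d-mr\geq2m$, Lemma \ref{reduction} gives $F\in M^{2m}I^m$.
\end{proof}

\section{A combinatorial lemma}

The coordinates of the points in our counterexample are roots of unity. The next lemma determines which monomials are constant on them.

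\begin{lemma}\label{comb}
Let $w\geq2$ and $e>\sigma\geq1$ be integers, and let $Q=2e^w-\sigma-1$. Let $(\beta_0,\dots,\beta_{w-1})$ be a non-zero integer vector with $\beta_0\geq-\sigma$ and $\beta_j\geq0$ for $j\geq1$. If $Q$ divides $v=\beta_0+2\sum_{j\geq1}\beta_je^j$, then
$$\beta_0+2\sum_{j\geq1}\beta_j>2w(e-1)-\sigma.$$
\end{lemma}

\begin{proof}
Take such a vector with the least left-hand side, and consider the following moves:
\begin{itemize}
\item if $\beta_0\geq2e-\sigma$, subtract $2e$ from $\beta_0$ and add $1$ to $\beta_1$;
\item if $\beta_j\geq e$ and $1\leq j\leq w-2$, subtract $e$ from $\beta_j$ and add $1$ to $\beta_{j+1}$;
\item if $\beta_{w-1}\geq e$, subtract $e$ from $\beta_{w-1}$ and add $\sigma+1$ to $\beta_0$.
\end{itemize}
Each move preserves $v$ modulo $Q$ and the lower bounds on the entries, leaves a positive entry, and lowers the left-hand side. So no move is possible, that is, $\beta_0\leq2e-\sigma-1$ and $\beta_j\leq e-1$ for $j\geq1$. It follows that $-\sigma\leq v\leq Q$. Since $2e>\sigma$, only the zero vector gives $v=0$. Thus $v=Q$, all the upper bounds are attained, and the left-hand side equals $2w(e-1)-\sigma+1$.
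\end{proof}

\section{A counterexample}

We turn to Theorem \ref{second}(2). Let $n\geq8$. For an integer $e>18(n-3)^2$, to be chosen later, put
$$w=n-3,\qquad\Delta=6w^2,\qquad\sigma=3\Delta,\qquad Q=2e^w-\sigma-1,\qquad k=w(e-1)-2\Delta.$$
Denote the coordinates of $\PP^n$ by $h_1,h_2,y_1,y_2,y_3,z_1,\dots,z_{w-1}$, and put $h_3=-h_1-h_2$. The construction will be symmetric under cyclic permutations of the indices $1,2,3$ of $h$ and $y$.

Let $W_i\cong\PP^w$ be given by $h_i=0$ and $y_j=0$ for $j\neq i$. On $W_i$ we use the coordinates $x=h_{i+1}$, $y=y_i$ and $z_1,\dots,z_{w-1}$. Let $Z_i\subset W_i$ consist of the points
$$x=1,\qquad y=\zeta,\qquad z_j=\zeta^{2e^j-1},\qquad\text{where }\zeta^Q=1.$$
Let $I$ be the radical ideal of $Z=Z_1\cup Z_2\cup Z_3$. Let $\Lambda$ be the line on which all $y_i$ and $z_j$ vanish, and fix $P\in\Lambda$ with $h_1h_2h_3(P)\neq0$.

\begin{lemma}\label{lower}
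Every form $G\in I^{(k)}$ of degree $t<3k$ vanishes on $\Lambda$.
\end{lemma}

\begin{proof}
On $Z_i$ the monomial $y^bz^\beta$ takes the value $\zeta^v$, where $v$ is as in Lemma \ref{comb} with $\beta_0=b-|\beta|$. Distinct monomials of degree less than $e/2$ give distinct $v\in[0,e^w)$, hence distinct characters of the group of $Q$-th roots of unity. So no non-zero form on $W_i$ of degree less than $e/2$ vanishes on $Z_i$. By the Waldschmidt--Skoda bound, a non-zero form on $W_i$ with multiplicity at least $\mu$ on $Z_i$ has degree at least $\mu e/(2w)$.

Expand $G$ in the three linear forms defining $W_i$. The coefficient of a monomial of degree $l$ is a form on $W_i$ of degree less than $3we$, with multiplicity at least $k-l$ on $Z_i$. If it is non-zero, then $k-l<\Delta$. Thus $G$ has multiplicity at least $a=k-\Delta>0$ along each $W_i$.

Let $G'$ be obtained from $G$ by setting $y_2=y_3=0$. Then
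$$G'\in(h_1)^a\cap(h_2,y_1)^a\cap(h_3,y_1)^a.$$
So the coefficient of $y_1^bz^\beta$ in $G'$, a binary form in $h_1,h_2$, is divisible by $h_1^a(h_2h_3)^{\max(a-b,0)}$. If it is non-zero, then $t-b-|\beta|\geq3a-2b$, and therefore
\begin{equation}\label{support}
b-|\beta|\geq3a-t>-\sigma.
\end{equation}

Write $G'=\sum_{l\geq a}h_1^lg_l(x,y,z)$, using the coordinates of $W_1$. For $l<k$ the form $g_l$ vanishes on $Z_1$, and its degree is at most
$$3k-a=2k+\Delta=2w(e-1)-\sigma.$$
By \eqref{support} and Lemma \ref{comb}, every non-constant monomial of $g_l(1,y,z)$ gives a non-trivial character. Summing $g_l$ over $Z_1$, we find that $g_l(1,0,0)=0$. Hence $h_1^k$ divides $G|_\Lambda$. By symmetry so do $h_2^k$ and $h_3^k$. As $t<3k$, we get $G|_\Lambda=0$.
\end{proof}

For very large multiplicities the ratio $3$ in Lemma \ref{lower} can be beaten.

\begin{lemma}\label{upper}
For every $\varepsilon>0$ there are $\mu\geq1$ and a form $F_0\in I^{(\mu)}$ with $F_0(P)\neq0$ and
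$$\frac{\deg F_0}{\mu}<3-\frac{3}{e+2}+\varepsilon.$$
\end{lemma}

\begin{proof}
Let $\fz$ be the ideal sheaf of $Z$. Let $\fw$ be the ideal sheaf generated by $h_1h_2h_3$, by the $h_iy_i$, and by the $y_iy_j$ with $i\neq j$. It is trivial at $P$. Where $y_i\neq0$, in particular near $Z_i$, it is the ideal sheaf of $W_i$. We claim that $\fw^{e+1}\fz(3e+3)$ is generated by global sections at the points of $Z$. By symmetry it is enough to consider $Z_1$.

Let $V$ be the space of quadrics spanned by $h_2h_3$ and the multiples of $y_1$. Let $U$ be the space of those forms of degree $2e$ which are polynomials in elements of $V$ and vanish on $Z_1$. On the part of $W_1$ where $x=1$ and $y\neq0$, the functions $u_0=y$ and $u_j=yz_j$ are coordinates. There the reduced scheme $Z_1$ is cut out by
$$u_1-(u_0^2)^e,\qquad u_{j+1}-u_j^e\quad(1\leq j\leq w-2),\qquad u_0^{\sigma+1}-u_{w-1}^e.$$
These are polynomials of degree at most $e$ in $u_0,u_0^2,u_1,\dots,u_{w-1}$. The restriction of $V$ to $W_1$ is spanned by $x^2$, $xy$, $y^2$ and the $yz_j$, so these polynomials lift to $U$. Moreover $U$ contains $y_1^{2e-1}h_1$, $y_1^{2e-1}y_2$ and $y_1^{2e-1}y_3$. Hence $U$ generates $\fz$ at the points of $Z_1$.

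Consider the forms $y_1^2Nf$, where $f\in U$ and $N$ is a monomial of degree $e+1$ in $h_1,y_2,y_3$. They have degree $3e+3$, and they generate $\fw^{e+1}\fz$ at the points of $Z_1$. The product of any of $h_1,y_2,y_3$ with $y_1$, or with an element of $V$, lies in $\fw$. Thus $y_1Nf$ lies in $\fw^{e+1}$ everywhere. The remaining factor $y_1$ vanishes on $Z_2\cup Z_3$. So our forms are global sections of $\fw^{e+1}\fz(3e+3)$, and the claim is proved.

Let $\pi\colon X\to\PP^n$ be the blow-up of $\fw\fz$. Write $\fw\cO_X=\cO_X(-E)$ and $\fz\cO_X=\cO_X(-E')$, and let $H$ be the pull-back of a hyperplane. The divisor $3H-E$ is base point free. The divisor
$$A=(e+1)(3H-E)-E'$$
is nef. Indeed, by the claim, an irreducible curve meeting $E'$ is not contained in the base locus of $A$. On a curve disjoint from $E'$, the degree of $A$ is that of $(e+1)(3H-E)$.

Fix $b$ such that $B=bH-E-E'$ is ample. For a rational $\eta>0$ the divisor $A+\eta B$ is ample, so for a suitable $p\geq1$ there is a section of $p(A+\eta B)$ not vanishing at $\pi^{-1}(P)$. It defines a form $F_0$ of degree $p(3e+3+\eta b)$ with $F_0(P)\neq0$, which lies locally in the integral closure of $(\fw^{e+1}\fz)^p$. Powers of the ideal of a point are integrally closed, so $F_0$ has multiplicity at least $\mu=p(e+2)$ on $Z$. It remains to take $\eta$ small.
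\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(2)]
We have $n-1=w+2$, and $k/(e+2)\to w$ as $e\to\infty$. Therefore
$$(k+n-1)\Bigl(3-\frac{3}{e+2}\Bigr)-3k=3(w+2)-\frac{3(k+w+2)}{e+2}\longrightarrow6.$$
Fix $e$ so large that this number is less than $7$. By Lemma \ref{upper} there is a form $F_0\in I^{(\mu)}$ with $F_0(P)\neq0$ and $(k+n-1)\deg F_0/\mu<3k+7$. The form
$$F=F_0^{\lceil m(k+n-1)/\mu\rceil}\in I^{(m(k+n-1))}$$
does not vanish at $P$, and $\deg F<(3k+7)m$ for all $m\gg0$.

On the other hand, a form in $M^{7m}(I^{(k)})^m$ of degree less than $(3k+7)m$ is a sum of products, each having a factor in $I^{(k)}$ of degree less than $3k$. By Lemma \ref{lower} such a form vanishes at $P$. Hence $F\notin M^{7m}(I^{(k)})^m$.
\end{proof}

\end{document}
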